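# A short proof that greedy is optimal for online preemptive matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Epstein, Levin, Segev and Weimann proved that every randomized preemptive online algorithm for maximum cardinality matching has competitive ratio at least $1+\ln 2$. Assadi, Jiang and Xiang recently obtained the optimal bound $2$ through their blueprint framework. We give a direct, one-page proof of the bound $2$. In our instance, the optimum collects the maximum of a simple random walk, while the algorithm collects little more than the positive part of the walk's endpoint. The factor $2$ then follows from the reflection principle. We also give a short proof of the other theorem of Epstein et al., the $5.356\ldots$ upper bound for weighted matching.

## 1. Introduction

The edges of a graph arrive one at a time, and an algorithm maintains a matching. It may accept an arriving edge, and it may discard edges that it accepted earlier. A rejected or discarded edge is lost for good. A randomized algorithm is *$c$-competitive* if its final matching $M$ satisfies $\mathbb E\,w(M)\ge \mathrm{OPT}/c$ on every input fixed in advance. Here $w$ is the nonnegative weight function and $\mathrm{OPT}$ is the maximum weight of a matching. In the cardinality problem, all weights are $1$.

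Epstein, Levin, Segev and Weimann [4] proved two theorems about this model. The first, their Theorem 2.1, says that $c\ge 1+\ln 2$ for the cardinality problem. We prove it in the following stronger form.

**Theorem 1.** *For every $\varepsilon>0$ and every randomized preemptive online algorithm, there are unweighted bipartite inputs, with $\mathrm{OPT}$ arbitrarily large, on which*
$$\mathbb E|M|\le\left(\tfrac12+\varepsilon\right)\mathrm{OPT}.$$
*Hence the competitive ratio is at least $2>1+\ln 2$, even if an additive constant is allowed.*

This is best possible, since the greedy algorithm is $2$-competitive. The second result is their Theorem 3.7.

**Theorem 2.** *For every $\theta>2$, there is a randomized preemptive online algorithm for weighted matching in general graphs that is $\frac{2\theta\ln\theta}{\theta-2}$-competitive. This ratio is minimized at the unique root $\theta^*=5.356\ldots$ of $\theta=2(1+\ln\theta)$ in $(2,\infty)$, where it equals $\theta^*$.*

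### Previous lower bounds

| Bound on $c$ | Source |
|---|---|
| $e/(e-1)\approx1.582$ | Karp, Vazirani and Vazirani [10] |
| $1+\ln2\approx1.693$ | Epstein, Levin, Segev and Weimann [4] |
| $1+1/\sqrt2\approx1.707$ | Huang, Peng, Tang, Tao, Wu and Zhang [8] |
| $\approx1.766$ | Kiss and Sharifi [11] |
| $\approx1.79$ | Assadi, Jiang and Xiang [1] |
| $2$ | Assadi, Jiang and Xiang [2] |

For algorithms that cannot preempt, the bound $2$ is due to Gamlath, Kapralov, Maggiori, Svensson and Wajc [6].

### What is new

Both theorems are known. The main contribution is the construction and proof in Section 2, which avoids the main steps of the earlier proofs.

- The proofs in [4] and [8] first argue that the algorithm may be assumed to behave in a particular way, with no use for preemption across rounds. They then analyze a recurrence over the layers of the graph, using harmonic sums in [4] and an integral equation in [8]. We make no assumption about the algorithm's behavior and have no recurrence. A union bound suffices.
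- The proof in [2] constructs a *blueprint* and then invokes the framework of [1] to turn it into a hard instance. The blueprint uses absorbing walks, a starting distribution obtained by solving a linear program, random delays to synchronize the walks' maxima, and a truncation of long walks. We write the instance down directly. Matched vertices follow the *same* walk, of fixed length, so nothing has to be balanced, synchronized or truncated.

The machinery of [1, 2] also proves a semi-streaming lower bound, which we do not address.

Several ingredients have precedents. The use of mirrored random walks, and of matching at the time of the maximum, appears in [2]. Nested matchings of the form $a+b=\text{const}$ appear in [6]. Vector-labelled vertices with secret coordinates are familiar from streaming lower bounds [7, 9].

For Theorem 2 we keep the algorithm of [4] and replace its analysis by preemption trees with two inequalities. This part is a streamlining by standard tools: bounding the total evicted weight, as in [5, 12], and vertex prices, as in the primal-dual analysis of McGregor's algorithm in [3].

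## 2. Proof of Theorem 1

Write $[n]=\{1,\dots,n\}$. Fix an integer $T\ge1$, and let $W_0=0,W_1,\dots,W_T$ be a walk with independent uniform $\pm1$ steps. Put
$$\rho=\mathbb E\max_{0\le t\le T}W_t,\qquad \mu=\mathbb E\max(W_T,0).$$

### The instance

Let $d=2T^3$. Let $X$ be the set of all $T\times d$ matrices with entries $\pm1$, and let $N=|X|$. Call $x,y\in X$ *neighbors* if **in each row they agree in exactly one position**.

The adversary chooses independent uniform indices $j_1,\dots,j_T\in[d]$. Call $(s,j_s)$ the *secret position* of row $s$. The entries at the secret positions give each matrix $x$ a walk:
$$S_t(x)=\sum_{s=1}^{t}x_{s,j_s}\qquad(0\le t\le T).$$
For any fixed indices and a uniformly random $x\in X$, this walk has the same distribution as $W$.

The vertex set is $X\times[2T]$. The edges arrive in rounds $t=1,\dots,T$.

> **Round $t$.** Present, in lexicographic order, all edges $\{(x,a),(y,b)\}$ not presented before such that $x$ and $y$ are neighbors and
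> $$a+b=S_t(x)+S_t(y)+1.\tag{1}$$

The first $t$ rounds depend only on $j_1,\dots,j_t$. The graph is bipartite: the first rows of two neighbors differ in an odd number $d-1$ of entries, so the products of their entries have opposite signs.

The idea is that any two given neighbors will almost certainly take opposite steps in all future rounds. In hindsight, however, every matrix has a neighbor that took exactly the same steps.

### Step 1. For every choice of indices, $\mathrm{OPT}\ge N\rho$

Let $x^*$ be obtained from $x$ by negating every entry except those at the secret positions. The pairs $\{x,x^*\}$ partition $X$. The two matrices in a pair are neighbors and have the same walk.

Let $R=R(x)=\max_{0\le t\le T}S_t(x)$, so that $0\le R\le T$. If $R\ge1$, the $2R$ disjoint edges
$$\{(x,a),\,(x^*,2R+1-a)\},\qquad a=1,\dots,2R,$$
satisfy (1) in a round $t$ with $S_t(x)=R$. They therefore belong to the graph. Taking these edges for all pairs gives a matching of size $\sum_{x\in X}R(x)=N\rho$.

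### Step 2. Every algorithm has $\mathbb E|M|\le N(\mu+\frac12)$

Here the expectation is over both the indices and the algorithm's coins. Consider the set of vertices
$$C=\{(x,a)\in X\times[2T]:\ a\le S_T(x)\}.$$
Its size is $\sum_x\max(S_T(x),0)=N\mu$. Since $M$ is a matching, at most $N\mu$ of its edges meet $C$. It remains to count the edges of $M$ that miss $C$.

Let $A_t$ be the set of edges presented in round $t$ that the algorithm holds at the end of that round. Lost edges never return, so $M\subseteq A_1\cup\dots\cup A_T$. Each $A_t$ is a matching in a graph with $2TN$ vertices, so $|A_t|\le TN$.

Condition on the algorithm's coins and on $j_1,\dots,j_t$. This fixes $A_t$, while the later indices remain uniform. Take an edge $\{(x,a),(y,b)\}\in A_t$. In each row $s>t$, the matrices $x$ and $y$ agree at the secret position with probability $1/d$. So with probability at least $1-T/d$, all their remaining steps are opposite. In that case (1) gives
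$$S_T(x)+S_T(y)=S_t(x)+S_t(y)=a+b-1.$$
As these quantities are integers, $a\le S_T(x)$ or $b\le S_T(y)$, and the edge meets $C$.

Thus each edge of $A_t$ misses $C$ with conditional probability at most $T/d$. Summing over the $T$ rounds, the expected number of edges of $M$ that miss $C$ is at most
$$T\cdot TN\cdot\frac Td=\frac N2 .$$

### Step 3. The reflection principle gives $\rho\ge2\mu-1$

Let $k\ge1$ be an integer. Negating all steps after the first visit to $k$ is a bijection from the walks that reach $k$ and end below $k$ to the walks that end above $k$. Hence
$$\Pr\big[\max_tW_t\ge k\big]=\Pr[W_T\ge k]+\Pr[W_T\ge k+1].$$
Summing over $k\ge1$ gives $\rho=2\mu-\Pr[W_T\ge1]\ge2\mu-1$.

### Conclusion

By Step 2 and averaging, some fixed choice of indices has $\mathbb E|M|\le N(\mu+\frac12)$, with the expectation now over the algorithm's coins only. On this input, Steps 3 and 1 give
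$$\mathbb E|M|\le N\left(\frac\rho2+1\right)\le\left(\frac12+\frac1\rho\right)\mathrm{OPT}.$$
Simple random walk is almost surely unbounded above, so $\rho\to\infty$ as $T\to\infty$. Then $1/\rho\le\varepsilon$ for all large $T$, and $\mathrm{OPT}\ge N\rho\to\infty$. ∎

**Remark.** The proof also covers fractional matchings in which the value of an edge may only decrease after its arrival. In Step 2, replace each count of edges by their total value.

## 3. Proof of Theorem 2

**The algorithm of [4].** Ignore edges of weight zero. Choose $\tau$ uniformly from $[0,1)$. Let $r(e)$ be the largest number of the form $\theta^{i+\tau}$, with $i\in\mathbb Z$, that is at most $w(e)$. Accept an arriving edge $e$ if and only if $r(e)>r(f)$ for every currently held edge $f$ that meets $e$. On accepting $e$, evict those edges.

Fix $\tau$. Let $M$ be the final matching and $D$ the set of evicted edges, so the accepted edges form the disjoint union $M\cup D$. Let $M^*$ be a maximum weight matching for $w$, chosen independently of $\tau$.

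**The evicted weight.** An accepted edge $e$ evicts at most two edges, each of rounded weight at most $r(e)/\theta$. Summing over all accepted edges gives $r(D)\le\frac2\theta\big(r(M)+r(D)\big)$, that is,
$$r(D)\le\frac{2}{\theta-2}\,r(M).\tag{2}$$

**The optimum.** Let each vertex $v$ choose an incident edge of $M\cup D$ of largest rounded weight, and call that weight $p_v$. Put $p_v=0$ if there is no such edge.

Every input edge $uv$ was either accepted or blocked by an accepted edge of at least its rounded weight. So $r(uv)\le p_u+p_v$.

An edge of $M$ is chosen by at most two vertices. An edge of $D$ is chosen by at most one, because it shares an endpoint with the strictly heavier edge that evicted it. Therefore
$$r(M^*)\le\sum_vp_v\le2\,r(M)+r(D).\tag{3}$$

**Averaging over $\tau$.** By (2), (3) and $r\le w$, for every $\tau$ we have
$$r(M^*)\le\frac{2(\theta-1)}{\theta-2}\,w(M).\tag{4}$$
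For each edge $e$, the number $\log_\theta\big(w(e)/r(e)\big)$ is the fractional part of $\log_\theta w(e)-\tau$, so it is uniform on $[0,1)$. Hence
$$\mathbb E\,r(M^*)=\mathrm{OPT}\int_0^1\theta^{-u}\,du=\frac{\theta-1}{\theta\ln\theta}\,\mathrm{OPT}.$$
Taking expectations in (4) gives
$$\mathrm{OPT}\le\frac{2\theta\ln\theta}{\theta-2}\;\mathbb E\,w(M).$$

The derivative of this ratio has the sign of $\theta-2-2\ln\theta$. On $(2,\infty)$, that expression increases strictly from a negative value to infinity. Its unique zero $\theta^*=5.356\ldots$ is therefore the minimizer. Since $2\ln\theta^*=\theta^*-2$, the minimum equals $\theta^*$. ∎
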